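\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
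\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\gell}{\mathfrak g_{\mathrm{ell}}}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\LC}{\mathscr{LC}}

\begin{document}
\title[Elliptic Lie algebras via 2-Calabi--Yau categories]{Elliptic Lie algebras of all simply-laced types via 2-Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a $2$-Calabi--Yau triangulated category $\cD$ over a finite field which admits a discrete stability condition, we attach a Ringel--Hall Lie algebra $\g(\cD)$. It is obtained from the derived Hall algebra by imposing the cluster multiplication formula as a relation, and it is invariant under triangle equivalences. A Poincar\'e--Birkhoff--Witt theorem describes its root spaces by the semistable objects of any discrete stability condition.

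We apply this construction to sheaves supported on a singular fibre of an elliptic surface. The subalgebra generated by the line bundles on the components and their shifts is the elliptic Lie algebra of the corresponding type, including its infinite-dimensional centre. This realizes every simply-laced elliptic Lie algebra, in particular the two infinite series $A_l^{(1,1)}$ and $D_l^{(1,1)}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hall algebra realization of elliptic Lie algebras}
Ringel \cite{Rin90} showed that counting extensions between indecomposable representations of a Dynkin quiver recovers the positive part of a simple Lie algebra. Peng and Xiao \cite{PX00} obtained entire Lie algebras by counting triangles, modulo $q-1$, in a $2$-periodic triangulated category over a field with $q$ elements. Their construction produces all symmetrizable Kac--Moody algebras.

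The next class of Lie algebras after the finite and affine ones comes from Saito's elliptic root systems \cite{Sa85}. The simply-laced systems have types $A_l^{(1,1)}$, $D_l^{(1,1)}$, $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$. The Lie algebras attached to them by Saito and Yoshii \cite{SY00} are the $2$-toroidal algebras of \cite{MRY90}. Lin and Peng \cite{LP05} realized $D_4^{(1,1)}$ and the three exceptional types by tubular algebras, and Schiffmann \cite{Sch04} obtained quantized halves of the same four algebras from weighted projective lines. Both methods need a star-shaped affine diagram, so they stop at these four types. In their recent work on GIM algebras, Fu, Liang and Lu \cite{FLL} propose further categories for the same four types (see Remark \ref{rem:FLL}), and they record the categorical realization of the other types as a long-standing open problem.

We solve this problem for all simply-laced types. To do so we pass from $2$-periodic categories to $2$-Calabi--Yau categories, and we build a counterpart of the Peng--Xiao construction for them.

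\subsection{Ringel--Hall Lie algebras of $2$-Calabi--Yau categories}
Lusztig \cite{Lus91} realized the positive part of a symmetric Kac--Moody algebra by a preprojective algebra. The corresponding triangulated problem is harder, because the simple modules are spherical and not exceptional. Xu and Yang \cite{XY} found that the Peng--Xiao Lie algebra then contains unwanted elements of degree zero, and its relation to the Kac--Moody algebra was left conjectural.

Let $\cD$ be a $2$-Calabi--Yau category over a field $\F$ with $q$ elements, and put $\Lambda=\Z[\frac12]/(q-1)$. Write $E_\xi$ for the middle term of an extension $\xi$. Over $\Lambda$ the derived Hall algebra of $\cD$ is a Poisson algebra. We divide it by the relations
\begin{equation}\label{eq:exchange}
[X\oplus Y]=[E_\xi]+\sum_{\eta\in\Ext^1(Y,X),\ \langle\xi,\eta\rangle=1}[E_\eta],
\qquad 0\ne\xi\in\Ext^1(X,Y).
\end{equation}
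The quotient has a canonical augmentation $\epsilon$, and our Lie algebra is built from the cotangent space at $\epsilon$.

\begin{maintheorem}[Corollary \ref{cor:n} and Theorem \ref{thm:Lie}]\label{thm:A}
Suppose that $\cD$ admits a discrete stability condition. There is a $K_0(\cD)$-graded Lie algebra $\g(\cD)$ over $\Lambda$, independent of the stability condition, with $\g(\cD)_0=\Lambda\otimes K_0(\cD)$. Each object $X$ defines an element $u_X$, and for objects of nonzero class
\begin{equation}\label{eq:bracket}
[u_X,u_Y]=\sum_{n\in\Z}\ \sum_{\xi\in\PP\Ext^1(X,\Sigma^{2n}Y)}\bigl(u_{E_\xi}+n\,\epsilon(E_\xi)\,h_X\bigr).
\end{equation}
For any discrete stability condition and any $\gamma\ne0$, the module $\g(\cD)_\gamma$ is spanned by the indecomposable semistable objects of class $\gamma$ and phase in $(0,2]$. If these are all stable, they form a basis.
\end{maintheorem}

Relation \eqref{eq:exchange} is the finite field form of the refined multiplication formula for cluster characters of Keller, Plamondon and Qin \cite{KPQ}, which builds on \cite{CK08,GLS07,Pal12}. Quotients of Hall algebras by cluster multiplication relations appear, for hereditary algebras, in \cite{CDZ,FZ}. We do not assume a cluster-tilting object, so no cluster character is available to show that our quotient is nonzero. The central step is to determine the quotient directly (Theorem \ref{thm:PBW}). A first application gives every symmetric Kac--Moody algebra (Proposition \ref{prop:KM}).

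\subsection{Kodaira fibres}
Let $F$ be a singular fibre of an elliptic surface, of Kodaira type $I_{l+1}$ $(l\ge1)$, $I^*_{l-4}$ $(l\ge4)$, $IV^*$, $III^*$ or $II^*$. Its components $C_0,\dots,C_l$ form an affine Dynkin diagram $X_l^{(1)}$, and every type $A$, $D$, $E$ occurs. Let $\cD$ be the derived category of sheaves supported on $F$, with the sign rule of Subsection \ref{ss:fibre}, and put $S_i(n)=\cO_{C_i}(n-1)$. As in \cite{PX00}, letting the ground field vary gives an integral Lie algebra $\LC(\cD)$, generated by the $S_i(n)$ and their shifts.

\begin{maintheorem}[Theorem \ref{thm:main}]\label{thm:B}
Let $\gell$ be the elliptic Lie algebra of any simply-laced type $X_l^{(1,1)}$. Then $K_0(\cD)$ is its root lattice, and there is a graded isomorphism
\[
\gell\cong\LC(\cD)\otimes_\Z\CC,\qquad
x_i^+(n)\mapsto{\bf u}_{S_i(n)},\quad x_i^-(n)\mapsto-{\bf u}_{\Sigma S_i(-n)}.
\]
\end{maintheorem}

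Injectivity on the imaginary root spaces comes from the invariance of $\g(\cD)$ under Fourier--Mukai transforms, which move each imaginary root to the class of a sheaf of finite length.

The link between singular fibres and toroidal algebras is due to Ginzburg, Kapranov and Vasserot \cite{GKV95}, who studied Hecke operators on vector bundles. DeHority \cite{DeH} constructed toroidal actions on the cohomology of moduli spaces. Diaconescu, Porta, Sala, Schiffmann and Vasserot \cite{DPSSV} identified the cohomological Hall algebra of a Kleinian resolution with a completed half of an affine Yangian. Theorem \ref{thm:B} differs from these results in that the whole Lie algebra is given by extensions in one triangulated category.

\subsection{Organization}
Section \ref{s:prelim} fixes the setting. In Section \ref{s:exchange} we show that \eqref{eq:exchange} defines a Poisson ideal and compute the quotient. Theorem \ref{thm:A} is proved in Section \ref{s:Lie}, and Theorem \ref{thm:B} in Section \ref{s:elliptic}.

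\subsection*{Convention}
The suspension is $\Sigma$, and $\PP V$ is the set of lines in $V$. Since $q=1$ in $\Lambda$, a sum over a finite vector space may be replaced by a sum over any finite vector space mapping linearly onto it. For the same reason, a free $\F^\times$-orbit on which the summand is constant contributes zero.

\section{Preliminaries}\label{s:prelim}
This section collects the definitions and standard facts used later.

\subsection{Elliptic Lie algebras}
Let $\mathring\g$ be a simple Lie algebra of type $X_l$, where $X\in\{A,D,E\}$, and let $(a_{ij})_{0\le i,j\le l}$ be its affine Cartan matrix. The elliptic Lie algebra $\gell$ of type $X_l^{(1,1)}$ is the universal central extension of $\mathring\g\otimes\CC[s^{\pm1},t^{\pm1}]$; see \cite{SY00}. By \cite{MRY90}, it is generated by $x_i^\pm(n)$, $h_i(n)$ $(0\le i\le l$, $n\in\Z)$ and a central element $c$, subject to
\begin{align}
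&[h_i(m),h_j(n)]=m\,a_{ij}\delta_{m+n,0}\,c,\label{R1}\\
&[h_i(m),x_j^\pm(n)]=\pm a_{ij}x_j^\pm(m+n),\label{R2}\\
&[x_i^+(m),x_j^-(n)]=\delta_{ij}\bigl(h_i(m+n)+m\,\delta_{m+n,0}\,c\bigr),\label{R3}\\
&[x_i^\pm(m),x_i^\pm(n)]=0,\qquad(\ad x_i^\pm(0))^{1-a_{ij}}x_j^\pm(n)=0\quad(i\ne j).\label{R4}
\end{align}
The root lattice is $\bQ=\bigoplus_i\Z\alpha_i\oplus\Z\delta$, with $(\alpha_i,\alpha_j)=a_{ij}$ and $(\delta,\bQ)=0$. We give $x_i^\pm(n)$ the degree $\pm\alpha_i+n\delta$. Then
\begin{equation}\label{eq:dim}
\dim(\gell)_\gamma=
\begin{cases}
1&\text{if }(\gamma,\gamma)=2,\\
l+1&\text{if }(\gamma,\gamma)=0\text{ and }\gamma\ne0,\\
0&\text{if }(\gamma,\gamma)>2.
\end{cases}
\end{equation}
The elements $h_i(0)$ and $c$ form a basis in degree zero, and $[(\gell)_\gamma,(\gell)_{-\gamma}]\ne0$ when $(\gamma,\gamma)=2$.

\subsection{$2$-Calabi--Yau categories}
Let $\cD$ be the homotopy category of an essentially small dg category over $\F$ which is closed under twisted complexes. We assume that $\cD$ is Krull--Schmidt and that $\bigoplus_i\Ext^i(X,Y)$ is finite-dimensional for all $X,Y$. If a cocycle $x$ represents $\xi\in\Ext^1(X,Y)$, then $E_\xi$ is the twisted complex $(X\oplus Y,x)$. It lies in a triangle $Y\to E_\xi\to X\to\Sigma Y$.

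In this paper, $\cD$ is called \emph{$2$-Calabi--Yau} if it has linear maps $\tr\colon\Ext^2(X,X)\to\F$ with the following properties.
\begin{itemize}
\item[(T1)] For $f\in\Ext^i(X,Y)$ and $g\in\Ext^{2-i}(Y,X)$ one has $\tr(gf)=(-1)^i\tr(fg)$, and this pairing is perfect.
\item[(T2)] If a closed degree two endomorphism of $(X\oplus Y,x)$ has no component from $Y$ to $X$, its trace is the sum of the traces of its diagonal components.
\end{itemize}
These hold for complexes on a smooth projective surface with support in a fixed closed subset near which the canonical bundle is trivial. Indeed, (T1) is Serre duality, and (T2) is the additivity of the trace on filtered complexes \cite[V.3.7]{Ill71}.

For $\xi\in\Ext^1(X,Y)$ and $\eta\in\Ext^1(Y,X)$ put $\langle\xi,\eta\rangle=\tr(\eta\xi)=-\langle\eta,\xi\rangle$. Put also $\lambda(X,Y)=\sum_{i\le0}(-1)^i\dim\Ext^i(X,Y)$. By (T1), the Euler form of $K_0(\cD)$ is
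\begin{equation}\label{eq:euler}
(X,Y)=\lambda(X,Y)+\lambda(Y,X)-\dim\Ext^1(X,Y).
\end{equation}

\subsection{Orientations}
We allow a sign rule in all constructions. It is needed only for type $A_l^{(1,1)}$ with $l$ even, and the choice $\rho=0$ below gives the theory without signs.

Fix an exact functor $\rho\colon\cD\to\cD^b(\operatorname{mod}L)$, where $L$ is a discretely valued field. An \emph{orientation} of $X$ is a nonzero vector in the line
\[
\det\rho X=\bigotimes_n(\det H^n\rho X)^{(-1)^n},
\]
taken up to scalars of even valuation. Each object has two orientations, and it has a standard one if $\rho X=0$. Automorphisms have finite order, so they preserve orientations.

The long exact sequence of a triangle $Y\to E\to X\to\Sigma Y$ identifies $\det\rho E$ with $\det\rho X\otimes\det\rho Y$. These identifications are compatible with isomorphisms, direct sums, rotations and octahedra, up to signs in $L$, which do not affect orientations \cite{KM76,Bre11}. Thus orientations of $X$ and $Y$ induce orientations of $E_\xi$ and of $\Sigma X$. From now on objects are oriented, and extensions and shifts carry the induced orientations.

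\subsection{Stability conditions}
A stability condition $(Z,\cP)$ on $\cD$ in the sense of \cite{Bri07} is \emph{discrete} if $Z(K_0(\cD))$ is a discrete subgroup of $\CC$. Each $\cP(\phi)$ is then an abelian category of finite length. If $E$ has Harder--Narasimhan factors $E_j$ of phases $\phi_j$, its \emph{mass} is $m(E)=\sum_j|Z(E_j)|$ and its \emph{top phase} is $\max_j\phi_j$. Only finitely many masses lie below a given bound. The first assertion of the next lemma is known \cite{Ike21}.

\begin{lemma}\label{lem:mass}
For $\eta\in\Ext^1(Y,X)$ one has $m(E_\eta)\le m(X)+m(Y)$. The inequality is strict if $Y\in\cP(\phi)$, $X\in\cP(<\phi)$ and $\eta\ne0$.
\end{lemma}

\begin{proof}
Put $m_\theta(E)=\sum_j|Z(E_j)\sin\pi(\phi_j-\theta)|$. This has period one in $\theta$, and its mean value is $2m(E)/\pi$. The function $m_\theta$ is additive and nonnegative on the heart $\cP(\theta,\theta+1]$, and $m_\theta(E)=\sum_nm_\theta(H^n_\theta E)$, where $H_\theta^n$ denotes cohomology for this heart. The long exact sequence gives
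\[
m_\theta(X)+m_\theta(Y)-m_\theta(E_\eta)=2\sum_nm_\theta(\im H^n_\theta\eta)\ge0 .
\]
In the second situation, take $\theta\in(\phi-1,\phi)$ larger than all phases of $X$. Then $Y$ lies in the heart and $\Sigma X\in\cP(<\theta+1)$. Hence $\im H^0_\theta\eta$ is nonzero and has its phases in $(\theta,\theta+1)$. The displayed quantity is therefore positive on an interval.
\end{proof}

\subsection{The derived Hall algebra}\label{ss:hall}
Let $X_1,X_2,X_3$ be objects. For $i\ne j$ choose a space $H_{ij}$ of cocycles mapping isomorphically onto $\Ext^1(X_i,X_j)$. Let $M_{123}$ be the finite set of triples $x=(x_{12},x_{23},x_{13})$, where $x_{12}\in H_{12}$, $x_{23}\in H_{23}$, and $x_{13}\colon X_1\to X_3$ is a degree one cochain, taken modulo coboundaries, with
\[
dx_{13}=-x_{23}x_{12}.
\]
The sets $M_{231}$ and $M_{312}$ are defined by permuting the indices. Each $x$ defines an oriented twisted complex, whose class we denote by $[x]$. Write $E_{ij}$ for $E_{x_{ij}}$.

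For fixed $x_{12}$, the pairs $(x_{23},x_{13})$ form a vector space $V$ which maps onto $\Ext^1(E_{12},X_3)$, and $[x]$ is the middle term of the image. The kernel $N$ is the image of the connecting map $\Hom(X_2,X_3)\to\Ext^1(X_1,X_3)$. Hence
\begin{equation}\label{eq:lambda}
\lambda(E_{12},X_3)=\lambda(X_1,X_3)+\lambda(X_2,X_3)-\dim N .
\end{equation}
The analogous statements hold for fixed $x_{23}$, with the pairs $(x_{12},x_{13})$ mapping onto $\Ext^1(X_1,E_{23})$.

Consider the free $\Z[\frac1{2q}]$-module spanned by the classes $[X]$ of oriented objects, where reversing the orientation changes the sign. The derived Hall product \cite{Toe06,XX08}, in its dual normalization, is
\[
[X]*[Y]=q^{-\lambda(X,Y)}\sum_{\xi\in\Ext^1(X,Y)}[E_\xi].
\]
It is associative: by \eqref{eq:lambda} and its analogue, both triple products equal $q^{-\sum_{i<j}\lambda(X_i,X_j)}\sum_{x\in M_{123}}[x]$.

Let $\cH$ be the reduction of this algebra modulo $q-1$. It is the polynomial ring over $\Lambda$ on the indecomposable objects, with $[X][Y]=[X\oplus Y]$. The term of first order in $q-1$ of the Hall product is the bilinear operation
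\[
[X]\circ[Y]=\sum_{\xi\in\PP\Ext^1(X,Y)}[E_\xi]-\lambda(X,Y)[X][Y].
\]
Consequently $\{x,y\}=\frac12(x\circ y-y\circ x)$ is a Poisson bracket on $\cH$.

\section{The exchange algebra}\label{s:exchange}
In this section $\cD$ is $2$-Calabi--Yau. We study the quotient of $\cH$ by \eqref{eq:exchange}.

\subsection{Exchange relations}
For $0\ne\xi\in\Ext^1(X,Y)$ put
\[
r(\xi)=[E_\xi]+\sum_{\langle\xi,\eta\rangle=1}[E_\eta]-[X\oplus Y],
\]
and put $r(0)=0$. Let $\cI\subset\cH$ be the span of all $r(\xi)$. We call $\cS=\cH/\cI$ the \emph{exchange algebra} of $\cD$.

In proofs we tensor $\Lambda$ with a ring of cyclotomic integers, so that $\F$ has a nontrivial additive character $\psi$. This is harmless, since the extension is free. For a function $f$ on $\Ext^1(Y,X)$, let $\hat f(\xi)=\sum_\eta\psi(\langle\xi,\eta\rangle)f(\eta)$. Since $q=1$, this Fourier transform is an involution. Summing over one line at a time gives
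\begin{equation}\label{eq:fourier}
r(\xi)=[E_\xi]-\sum_{\eta\in\Ext^1(Y,X)}\psi(\langle\xi,\eta\rangle)[E_\eta]\qquad\text{for all }\xi .
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The function $r$ on $\Ext^1(Y,X)$ is minus the Fourier transform of the function $r$ on $\Ext^1(X,Y)$.
\item One has $r(\xi'\oplus\xi'')=r(\xi')[E_{\xi''}]+[E_{\xi'}]r(\xi'')-r(\xi')r(\xi'')$. In particular, $\cI$ is an ideal.
\item The ideal $\cI$ does not depend on the trace.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:fourier}. For (2), let $\F^\times$ rescale both end terms of $\xi''$. The induced action on the classes $\eta$ preserves the summands of \eqref{eq:fourier}, and it is free outside the block diagonal classes. So the sum for $\xi'\oplus\xi''$ is the product of the sums for $\xi'$ and $\xi''$. Taking $\xi''=0$ shows that $\cI$ is an ideal. For (3), any two natural isomorphisms $\Ext^1(X,-)\cong\Ext^1(-,X)^*$ differ by an automorphism $z$ of $X$, by Yoneda's lemma. Changing from one to the other replaces $r(\xi)$ by $r(\xi z)$.
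\end{proof}

The next identity compares the three ways of cutting an object with three layers. For $x\in M_{123}$, let $r_{12|3}(x)$ and $r_{1|23}(x)$ be the values of $r$ on the associated classes in $\Ext^1(E_{12},X_3)$ and $\Ext^1(X_1,E_{23})$. Define $r_{2|31}$ on $M_{231}$ in the same way.

\begin{lemma}\label{lem:three}
Let $x\in M_{123}$, and put $w_1=x_{21}x_{12}+x_{31}x_{13}$. Then
\[
r_{12|3}(x)=r_{1|23}(x)+\sum_{x_{31},\,x_{21}}\psi(\tr w_1)\,r_{2|31}(x_{23},x_{31},x_{21}),
\]
where the sum is over all pairs with $(x_{23},x_{31},x_{21})\in M_{231}$.
\end{lemma}

\begin{proof}
By \eqref{eq:fourier}, the right side equals
\begin{equation}\label{eq:double}
[x]-\sum_{x_{31},\,x_{21}}\ \sum_{x'_{12},\,x_{32}}\psi(\tr w_1+\tr w_2)\,[x_{31},x'_{12},x_{32}],
\end{equation}
where $(x_{31},x'_{12},x_{32})\in M_{312}$ and $w_2=x_{32}x_{23}+x'_{12}x_{21}$. A cochain $x_{21}$ exists exactly when $x_{31}x_{23}$ is a coboundary, and then the choices form a torsor under $H_{21}$. Adding $h\in H_{21}$ changes $\tr w_1+\tr w_2$ by $\langle x_{12}-x'_{12},h\rangle$. So only the terms with $x'_{12}=x_{12}$ survive.

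For such a term, consider the cocycles $\zeta=x_{13}+x_{23}\colon E_{12}\to X_3$ and $\eta=x_{31}+x_{32}\colon X_3\to E_{12}$. Adding to $\eta\zeta$ the coboundary $dx_{21}+x_{12}x_{21}+x_{21}x_{12}$ gives $w_1+w_2+x_{32}x_{13}$. By (T2), $\tr w_1+\tr w_2=\langle\zeta,\eta\rangle$. Hence \eqref{eq:double} equals
\[
[x]-\sum\psi(\langle\zeta,\eta\rangle)[E_\eta],
\]
where the sum is over those $(x_{31},x_{32})$ for which $x_{31}x_{23}$ is a coboundary.

It remains to see that the other pairs contribute zero to this sum. If $x_{31}x_{23}$ is not a coboundary, (T1) provides a closed morphism $t\colon X_1\to X_2$ of degree zero with $\tr(tx_{31}x_{23})=1$. For $a\in\F$, the automorphism $1+at$ of $E_{12}$ sends $\eta$ to $\eta+atx_{31}$. This preserves $x_{31}$ and $[E_\eta]$, and it adds $a$ to $\langle\zeta,\eta\rangle$. These terms therefore cancel.
\end{proof}

\subsection{The Poisson structure}
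\begin{proposition}\label{prop:poisson}
The ideal $\cI$ is a Poisson ideal, and in $\cS$ one has
\begin{equation}\label{eq:poisson}
\{[X],[Y]\}=[X]\circ[Y]+\tfrac12(X,Y)[X][Y].
\end{equation}
\end{proposition}

\begin{proof}
Sum $r(\xi)$ over $\PP\Ext^1(X,Y)$. Each line in $\Ext^1(Y,X)$ pairs nontrivially with a number of lines that is a power of $q$. By \eqref{eq:euler}, we obtain
\[
[X]\circ[Y]+[Y]\circ[X]\equiv-(X,Y)[X][Y]\pmod{\cI}.
\]
This is \eqref{eq:poisson}. Since $\cI$ is a $K_0(\cD)$-graded ideal, it now suffices to prove that $r(x_{12})\circ[X_3]\in\cI$ for all $X_1,X_2,X_3$ and $x_{12}\in H_{12}$.

Use the notation of Subsection \ref{ss:hall}. The lines in $N$ contribute $\dim N\cdot[E_{12}][X_3]$ to $\sum_{\PP V}[x]$. So \eqref{eq:lambda} gives
\[
[E_{12}]\circ[X_3]=a(x_{12})+b(x_{12})-\bigl(\lambda(X_1,X_3)+\lambda(X_2,X_3)\bigr)[E_{12}][X_3],
\]
where we have divided $\sum_{\PP V}[x]$ into the two parts
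\[
a(x_{12})=\sum_{x_{23}\in\PP H_{23}}\ \sum_{x_{13}}[x_{12},x_{23},x_{13}],\qquad
b(x_{12})=\sum_{x_{13}\in\PP H_{13}}[x_{12},0,x_{13}].
\]
Exchanging the indices $1$ and $2$ gives functions $a'$ and $b'$ on $H_{21}$.

Fix $x_{23}$, and regard $x_{21}\in H_{21}$ as a class in $\Ext^1(E_{23},X_1)$. Its exchange relation reads
\[
[x_{23},0,x_{21}]\equiv\sum_{x_{12},\,x_{13}}\psi(\langle x_{21},x_{12}\rangle)[x_{12},x_{23},x_{13}].
\]
Summing over $x_{23}\in\PP H_{23}$ gives $b'\equiv\hat a$. By symmetry $b\equiv\widehat{a'}$. Thus $a+b$ is congruent to the Fourier transform of $a'+b'$, and \eqref{eq:fourier} shows that $r(x_{12})\circ[X_3]\in\cI$.
\end{proof}

\subsection{A Poincar\'e--Birkhoff--Witt theorem}
Fix a discrete stability condition. Let $\cS(\phi)$ be the subring of $\cH$ spanned by the objects of $\cP(\phi)$, divided by those $r(\xi)$ whose end terms lie in $\cP(\phi)$.

\begin{theorem}\label{thm:PBW}
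Multiplication induces an isomorphism $\mathcal B:=\bigotimes_{\phi\in\mathbb R}\cS(\phi)\to\cS$.
\end{theorem}

\begin{proof}
We define a ring homomorphism $\pi\colon\cH\to\mathcal B$ on the indecomposable objects $E$ by induction on the mass. A semistable object is sent to itself. Otherwise, let $Y$ be the Harder--Narasimhan factor of top phase, so that $E=E_\xi$ with $0\ne\xi\in\Ext^1(X,Y)$, and put
\[
\pi[E]=\pi[X]\,\pi[Y]-\sum_{\langle\xi,\eta\rangle=1}\pi[E_\eta].
\]
By Lemma \ref{lem:mass}, the objects on the right have smaller mass. By induction, the composite $\cH\to\mathcal B\to\cS$ is the projection. It therefore suffices to prove that $\pi(\cI)=0$.

Call a pair $(X,Y)$ \emph{good} if $\pi r$ vanishes on $\Ext^1(X,Y)$. This notion is symmetric by Lemma \ref{lem:basic}(1), and a pair with a zero member is good. We argue by induction on the total mass $m(X)+m(Y)$. Assume that all pairs of total mass less than $\mu$ are good. Below, all pairs and triples have total mass at most $\mu$. The induction hypothesis has two consequences.
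\begin{itemize}
\item[(i)] If $\xi=\xi'\oplus\xi''$ and each summand has a nonzero end term, then $\pi r(\xi)=0$. This follows from Lemma \ref{lem:basic}(2).
\item[(ii)] Let $X_1\in\cP(<\phi)$ and $X_3\in\cP(\phi)$. Then $\pi r_{12|3}(x)-\pi r_{1|23}(x)$ is independent of $x_{13}$, and it vanishes if $(X_2,X_1\oplus X_3)$ is good.
\end{itemize}
To prove (ii), apply $\pi$ to Lemma \ref{lem:three}. If $x_{31}\ne0$, the pair $(X_2,E_{31})$ has total mass less than $\mu$ by Lemma \ref{lem:mass}. So only the terms with $x_{31}=0$ remain, and for them $w_1=x_{21}x_{12}$.

\emph{Step 1: a pair with $X\in\cP(<\phi)$ and $Y\in\cP(\phi)$ is good.}
The triangle of $\xi$ is the truncation triangle of $E_\xi$ at $\phi$, which is unique up to isomorphism. If $E_\xi$ is indecomposable, then $\pi r(\xi)=0$ by the definition of $\pi$. Otherwise the triangle decomposes, and (i) applies.

\emph{Step 2: a pair with $X\in\cP(\le\phi)$ and $Y\in\cP(\phi)$ is good.}
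Write $X=E_{12}$ and $Y=X_3$, with $X_1\in\cP(<\phi)$ and $X_2\in\cP(\phi)$. By Step 1 and the definition of $\mathcal B$, we may assume that all $X_i$ are nonzero. Step 1 gives $\pi r_{1|23}=0$ on $M_{123}$, so $\pi r_{12|3}$ is independent of $x_{13}$ by (ii). Hence
\[
\pi r_{12|3}(0,x_{23},x_{13})=\pi r_{12|3}(0,x_{23},0)=0
\]
by (i). Thus $(X_1\oplus X_2,X_3)$ is good. Exchanging $X_2$ and $X_3$ shows that $(X_1\oplus X_3,X_2)$ is good. Now (ii) gives $\pi r_{12|3}=0$.

\emph{Step 3: a pair with $X\in\cP(<\phi)$ and $Y$ of top phase $\phi$ is good.}
Write $X=X_1$ and $Y=E_{23}$, with $X_2\in\cP(<\phi)$ and $X_3\in\cP(\phi)$. Again we may assume that all $X_i$ are nonzero. Step 1 gives $\pi r_{12|3}=0$. By (ii) and (i),
\[
\pi r_{1|23}(x_{12},0,x_{13})=\pi r_{1|23}(x_{12},0,0)=0 .
\]
Thus $(X_1,X_2\oplus X_3)$ is good, and by symmetry so is $(X_2,X_1\oplus X_3)$. Now (ii) gives $\pi r_{1|23}=0$.

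\emph{Step 4: a pair of objects with the same top phase $\phi$ is good.}
Write $X=X_1$ and $Y=E_{23}$, with $X_2,X_3$ as in Step 3. Step 2 gives $\pi r_{12|3}=0$. For $U\in\cP(\phi)$ we have $\Hom(U,\Sigma^{-1}X_3)=0$, so $\Hom(U,X_1)$ embeds in $\Hom(U,E_{31})$. Hence $E_{31}$ has top phase $\phi$, and Step 3 gives $\pi r_{2|31}=0$. By Lemma \ref{lem:three}, $\pi r_{1|23}=0$.

Up to order, every pair of nonzero objects is covered by Step 3 or Step 4.
\end{proof}

\section{The Ringel--Hall Lie algebra $\g(\cD)$}\label{s:Lie}
In this section $\cD$ is $2$-Calabi--Yau and admits a discrete stability condition. We write $T$ for the Poisson automorphism of $\cS$ induced by $\Sigma^2$.

\subsection{The augmentation}
Let $\m\subset\cS$ be the ideal generated by the objects whose class in $K_0(\cD)$ is nonzero. By Theorem \ref{thm:PBW}, there is a graded homomorphism $\epsilon\colon\cS\to\Lambda$ sending all nonzero semistable objects to zero. These objects have nonzero classes, so $\ker\epsilon=\m$. In particular, $\epsilon$ is independent of the stability condition. Put
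\[
\n=\m/\bigl(\m^2+(T-1)\m\bigr).
\]
For $x\in\cS$, let $\bar x\in\n$ be the class of $x-\epsilon(x)$, and put $u_X=\overline{[X]}$. Theorem \ref{thm:PBW} has the following immediate consequence.

\begin{corollary}\label{cor:n}
For any discrete stability condition, $\n$ is generated by the $u_E$ with $E$ indecomposable and semistable of phase in $(0,2]$. Its defining relations are
\[
u_{E_\xi}+\sum_{\langle\xi,\eta\rangle=1}u_{E_\eta}=0,\qquad 0\ne\xi\in\Ext^1(X,Y),\quad X,Y\in\cP(\phi),\quad0<\phi\le2,
\]
in which decomposable terms are read as zero. In particular, $\n_0=0$. A stable object occurs in none of these relations, so its coefficient is a linear form on $\n$.
\end{corollary}

For nonzero $X,Y\in\cP(\phi)$, formula \eqref{eq:poisson} gives
\[
\nu(X,Y):=\epsilon\{[\Sigma X],[Y]\}=\sum_{f\in\PP\Hom(X,Y)}\epsilon[\cone f].
\]
We compute this number by a variant of complete collineations. A \emph{chain} of length $k$ from $X$ to $Y$ consists of strict filtrations
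\[
X=K_0\supset\dots\supset K_k=0,\qquad 0=J_0\subset\dots\subset J_k=Y
\]
in $\cP(\phi)$, together with isomorphisms $G_s:=K_{s-1}/K_s\cong J_s/J_{s-1}$, each taken up to a scalar. We require that $\langle a_s,b_s\rangle\ne0$ for $1\le s<k$, where $a_s\in\Ext^1(G_s,G_{s+1})$ is the class of $K_{s-1}/K_{s+1}$ and $b_s\in\Ext^1(G_{s+1},G_s)$ is the class of $J_{s+1}/J_{s-1}$. The \emph{sign} of the chain is $(-1)^{k-1}$ if the isomorphisms match the orientations of $X$ and $Y$, and $(-1)^k$ otherwise.

\begin{lemma}\label{lem:chains}
The number $\nu(X,Y)$ is the sum of the signs of all chains from $X$ to $Y$. In particular, $\nu(X,Y)=\nu(Y,X)$.
\end{lemma}

\begin{proof}
We show by induction on the length of $X$ that $\epsilon[\cone f]$ is the signed number of chains whose first step $X\to G_1\to Y$ is proportional to $f$. This is clear if $f$ is invertible. Otherwise, let $K$, $G_1$ and $C$ be the kernel, image and cokernel of $f$. Orient $G_1$ arbitrarily, and orient $K$ and $C$ by the two short exact sequences. The octahedral axiom gives $\cone f=E_\xi$, where $\xi\in\Ext^1(C,\Sigma K)$ is, up to sign, the Yoneda product of these sequences. Since $K$ and $C$ are not both zero, $\epsilon[C\oplus\Sigma K]=0$. The exchange relation gives
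\[
\epsilon[\cone f]=-\sum_{g\in\PP\Hom(K,C),\ \langle\xi,g\rangle\ne0}\epsilon[\cone g].
\]
Factor $g$ through its image $G_2$. By (T1), $\langle\xi,g\rangle=\pm\langle a_1,b_1\rangle$. The induction hypothesis for $g$ now proves the claim.

Reversing the order of the $G_s$ and inverting the isomorphisms turns a chain from $X$ to $Y$ into a chain from $Y$ to $X$ with the same sign.
\end{proof}

Let $x,y\in\cS$ be homogeneous of degrees $\alpha,\beta$. By \eqref{eq:poisson} and the definition of $\lambda$,
\begin{equation}\label{eq:far}
\{x,T^ny\}=-\tfrac12\sgn(n)(\alpha,\beta)\,x\,T^ny\qquad\text{for }|n|\gg0 .
\end{equation}
This element lies in $\m^2$, so the sums over $n$ below are finite.

\begin{lemma}\label{lem:zero}
For all $x,y\in\cS$ one has $\sum_n\epsilon\{x,T^ny\}=0$.
\end{lemma}

\begin{proof}
The expression is a derivation at $\epsilon$ in each variable, so it suffices to treat two nonzero semistable objects. It vanishes unless their classes are opposite. After applying a power of $T$, we may thus assume that $x=[X]$ and $y=[\Sigma Y]$ with $X,Y\in\cP(\phi)$. Since $\Ext^i(X,Y)=0$ unless $0\le i\le2$, only $n=-1$ and $n=0$ contribute. They give $\nu(X,Y)$ and $-\nu(Y,X)$ respectively, which cancel by Lemma \ref{lem:chains}.
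\end{proof}

\subsection{The Lie bracket}
For $x,y\in\cS$ define
\[
B(x,y)=\sum_n\overline{\{x,T^ny\}}\in\n,\qquad
\kappa(x,y)=\sum_nn\,\epsilon\{x,T^ny\}\in\Lambda .
\]
Then $B$ is antisymmetric and $\kappa$ is symmetric. By the Leibniz rule and Lemma \ref{lem:zero}, both vanish when $y$ lies in $\Lambda+\m^2+(T-1)\m$. Hence they are defined on $\n\times\n$. The proof of Lemma \ref{lem:zero} also shows that
\begin{equation}\label{eq:kappa}
\kappa(u_X,u_{\Sigma Y})=-\nu(X,Y)\qquad\text{for nonzero }X,Y\in\cP(\phi).
\end{equation}

Let $\mathfrak h=\Lambda\otimes K_0(\cD)$. We write $h_\alpha$ or $h_X$ for the element of $\mathfrak h$ given by a class $\alpha$ or an object $X$.

\begin{theorem}\label{thm:Lie}
The module $\g(\cD)=\mathfrak h\oplus\n$ is a graded Lie algebra under
\[
[\mathfrak h,\mathfrak h]=0,\qquad[h_\alpha,y]=(\alpha,\beta)y,\qquad[x,y]=B(x,y)+\kappa(x,y)h_\alpha
\]
for $x\in\n_\alpha$ and $y\in\n_\beta$. Formula \eqref{eq:bracket} holds, and
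\begin{equation}\label{eq:inv}
\kappa(B(x,y),z)=\kappa(x,B(y,z)).
\end{equation}
An $\F$-linear triangle equivalence $\Phi$ induces an isomorphism between the Lie algebras formed with $\rho$ and with $\rho\Phi^{-1}$. The suspension induces an automorphism of $\g(\cD)$.
\end{theorem}

\begin{proof}
Formula \eqref{eq:bracket} follows from \eqref{eq:poisson}, and the last two assertions follow from Lemma \ref{lem:basic}(3). Let $x,y,z\in\m$ have degrees $\alpha,\beta,\gamma$. Write $x_a=T^ax$, and similarly for $y$ and $z$. We sum the Jacobi identity
\begin{equation}\label{eq:jac}
\{\{x_a,y_b\},z_c\}+\{\{y_b,z_c\},x_a\}+\{\{z_c,x_a\},y_b\}=0
\end{equation}
over $(a,b,c)\in\Z^3/\Z(1,1,1)$ in two ways.

First apply $\epsilon$. By \eqref{eq:far}, each of the three terms then has finite support. Multiply by $c-a$ and sum. The first term gives $\kappa(B(x,y),z)$, the second gives $-\kappa(B(y,z),x)$, and the third gives zero by Lemma \ref{lem:zero}. This proves \eqref{eq:inv}.

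Next project \eqref{eq:jac} to $\n$, and sum over the triples whose pairwise differences are at most $N$ in absolute value, for large $N$. Choose $N_0$ such that \eqref{eq:far} holds for $|n|>N_0$. In the first term, the triples with $|a-b|\le N_0$ contribute $B(B(x,y),z)$. Any other triple contributes
\[
\tfrac12\sgn(a-b)(\alpha,\beta)\bigl(\epsilon\{y_b,z_c\}\,\bar x+\epsilon\{x_a,z_c\}\,\bar y\bigr).
\]
For fixed $b,c$ and large $N$, the sum of $\sgn(a-b)$ over the allowed $a$ is $c-b$. For fixed $a,c$, the sum over the allowed $b$ is $a-c$. So these triples contribute
\[
\tfrac12(\alpha,\beta)\bigl(\kappa(y,z)\bar x-\kappa(x,z)\bar y\bigr)
\]
in total. Now add the cyclic permutations, and recall that $\kappa(x,y)=0$ unless $\beta=-\alpha$. We obtain
\[
\sum_{\mathrm{cyclic}}\bigl(B(B(x,y),z)+\kappa(x,y)(\alpha,\gamma)\bar z\bigr)=0 .
\]
This is the $\n$-component of the Jacobi identity for $\bar x,\bar y,\bar z$. The $\mathfrak h$-component is $\sum_{\mathrm{cyclic}}\kappa(B(x,y),z)h_{\alpha+\beta}$. Its three coefficients are equal by \eqref{eq:inv}, and they vanish unless $\alpha+\beta+\gamma=0$. So this component is zero too. The Jacobi identities involving $\mathfrak h$ hold because the bracket is graded.
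\end{proof}

If $S$ is stable and $\End S=\F$, then $\nu(S,S)=1$. Since $\n_0=0$, we get
\begin{equation}\label{eq:sl2}
\kappa(u_S,u_{\Sigma S})=-1,\qquad[u_S,u_{\Sigma S}]=-h_S .
\end{equation}

\subsection{Integral forms and Kac--Moody algebras}\label{ss:integral}
In our applications, $\cD$ has a base change $\cD^\K$ to each finite extension $\K\subset\overline\F$ of $\F$, and all of these have the same Grothendieck group, which is free of finite rank. Put
\[
R=\Bigl(\prod_\K\Z[\tfrac12]/(|\K|-1)\Bigr)\otimes_\Z\CC,\qquad
\mathfrak G=\bigoplus_\gamma\Bigl(\prod_\K\g(\cD^\K)_\gamma\Bigr)\otimes_\Z\CC .
\]
Every prime other than the characteristic divides some $|\K|-1$. So $R$ is a nonzero $\CC$-algebra, and $\mathfrak G$ is a Lie algebra over $R$ with $\mathfrak G_0=R\otimes K_0(\cD)$.

Given a family of objects $S$, we follow \cite{PX00} and let $\LC(\cD)$ be the Lie subring of $\prod_\K\g(\cD^\K)$ generated by the elements ${\bf u}_S=(u_{S^\K})_\K$ and ${\bf u}_{\Sigma S}$. By flatness, $\LC(\cD)\otimes_\Z\CC$ is a complex Lie subalgebra of $\mathfrak G$.

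As a first example, let $(a_{ij})$ be a symmetric generalized Cartan matrix. Consider the graded category with objects $S_i$ in which $\End^*(S_i)$ has dimension one in degrees $0$ and $2$, and $\Hom^*(S_i,S_j)$ has dimension $-a_{ij}$ in degree $1$ for $i\ne j$. There are no other morphisms, and those of degree one compose by a perfect antisymmetric pairing. Let $\cD$ be its category of twisted complexes, which is the Koszul dual model of nilpotent modules over the derived preprojective algebra. The supertrace satisfies (T1) and (T2), and the $S_i$ are the simple objects of a heart of finite length. We take $\rho=0$.

\begin{proposition}\label{prop:KM}
The assignment $e_i\mapsto{\bf u}_{S_i}$, $f_i\mapsto-{\bf u}_{\Sigma S_i}$ identifies the derived Kac--Moody algebra of $(a_{ij})$ with $\LC(\cD)\otimes_\Z\CC$.
\end{proposition}

\begin{proof}
Let $\alpha_i$ be the class of $S_i$, and let $i\ne j$. By Corollary \ref{cor:n}, $\g(\cD)$ vanishes in degree $\alpha_i-\alpha_j$. Choose a discrete stability condition on the heart for which $S_i$ has larger phase than $S_j$. A semistable object of class $k\alpha_i+\alpha_j$ in the heart has no subobject $S_i$. So it is an extension of $S_i^k$ by $S_j$ given by an injection $\F^k\to\Ext^1(S_i,S_j)$, and $k\le-a_{ij}$. Hence $\g(\cD)$ vanishes in the degrees of the Serre relations. Together with \eqref{eq:sl2}, this gives a graded surjection which is injective in degree zero. It is injective by the Gabber--Kac theorem \cite[Theorem 9.11]{Kac90}.
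\end{proof}

\section{Elliptic Lie algebras via Kodaira fibres}\label{s:elliptic}
In this section we prove Theorem \ref{thm:B}. All statements about $\cD$ apply equally to each $\cD^\K$.

\subsection{The category associated with $X_l^{(1,1)}$}\label{ss:fibre}
Let $\F$ have characteristic at least $5$. Let $f\colon W\to\PP^1$ be a smooth projective relatively minimal elliptic surface with a section $\sigma$. Let $F$ be a fibre over a rational point, of type $I_{l+1}$, $I^*_{l-4}$, $IV^*$, $III^*$ or $II^*$ according as $X_l$ is $A_l$, $D_l$, $E_6$, $E_7$ or $E_8$. Such surfaces exist by Tate's algorithm \cite{Tat75}. After enlarging $\F$, we may assume that the components $C_0,\dots,C_l$ and their intersection points, which we call nodes, are defined over $\F$. The $C_i$ are projective lines, the reduced fibre has normal crossings, and $C_i\cdot C_j=-a_{ij}$.

Let $\cD\subset\cD^b(\operatorname{coh}W)$ consist of the complexes with cohomology supported on $F$. It is $2$-Calabi--Yau, since the canonical bundle is trivial near $F$. Let $\alpha_i$ be the class of $S_i(0)=\cO_{C_i}(-1)$. All rational points of $F$ have the same class $\delta$, since $F$ is connected through rational nodes. By d\'evissage, these classes generate $K_0(\cD)$. The lengths at the generic points of the $C_i$, together with the Euler characteristic $\chi$, form a dual basis. The Euler form is minus the intersection form, by Riemann--Roch. Hence $K_0(\cD)=\bQ$.

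We now define the sign rule. Assign each node $p$ to one of the two components through it. Choose coordinates $\widehat\cO_{W,p}=\F[[z,w]]$ in which this component is $w=0$ and the other is $z=0$. Put $L=\F((z))$ and
\[
\rho E=\bigoplus_pE_p\otimes_{\cO_{W,p}}\widehat\cO_{W,p}[z^{-1}].
\]
Sheaves of finite length are killed by $\rho$ and receive the standard orientation. We orient $S_i(n)$ by local generators at the nodes assigned to $C_i$. For an effective divisor $D$ on $C_i$, let $\sgn_i(D)=(-1)^d$, where $d$ is the total multiplicity of $D$ at these nodes. If a map $S_i(m)\to S_i(n)$ has divisor $D$, then its cone has class $\sgn_i(D)[\cO_D]$ in $\cH$.

Write ${\bf r}(E)\in\Z^{l+1}$ for the vector of generic lengths of $E$, and $|{\bf r}|$ for the sum of the entries of ${\bf r}$. For $b\in\mathbb Q^{l+1}$, the function
\[
Z_b(E)=-\chi(E)-b\cdot{\bf r}(E)+\sqrt{-1}\,|{\bf r}(E)|
\]
defines a discrete stability condition whose heart is the noetherian category of sheaves supported on $F$. The sheaves $S_i(n)$ are stable, and $\cP(1)$ consists of the sheaves of finite length. Thus $\g(\cD)$ is defined, and we let $\LC(\cD)$ be generated by the $S_i(n)$ and their shifts.

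\subsection{Real root spaces}
\begin{lemma}\label{lem:real}
If $(\gamma,\gamma)>2$, then $\g(\cD)_\gamma=0$. If $(\gamma,\gamma)=2$, then $\g(\cD)_\gamma$ is a cyclic $\Lambda$-module.
\end{lemma}

\begin{proof}
In both cases ${\bf r}={\bf r}(\gamma)$ is nonzero. By Corollary \ref{cor:n} and the symmetry $\Sigma$, we may assume that ${\bf r}\ge0$. A class $\gamma'$ with $0<{\bf r}'={\bf r}(\gamma')\le{\bf r}$ has the same phase as $\gamma$ exactly when
\[
\chi(\gamma')=\frac{|{\bf r}'|}{|{\bf r}|}\bigl(\chi(\gamma)+b\cdot{\bf r}\bigr)-b\cdot{\bf r}' .
\]
If ${\bf r}'$ is not proportional to ${\bf r}$, the right side is a nonconstant affine function of $b$. Choose $b$ so that none of these finitely many functions takes an integer value.

Let $E$ be an indecomposable semistable sheaf of class $\gamma$. Its base change $\overline E$ to $\overline\F$ is semistable, by the uniqueness of Harder--Narasimhan filtrations. By the choice of $b$, the classes of its stable factors are positive multiples of $\gamma$. Any two such factors $S,S'$ satisfy $(S,S')>0$. By Serre duality there is a nonzero map between them in one direction, so $S\cong S'$. Moreover $(S,S)=2-\dim\Ext^1(S,S)$ is positive and even. Hence $\Ext^1(S,S)=0$ and $\overline E\cong S^k$.

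It follows that $\End E$ is a finite local ring which is central simple of degree $k$ over $\F$. By Wedderburn's theorem, $k=1$. So $E$ is stable and $(\gamma,\gamma)=2$. Two stable sheaves of class $\gamma$ are isomorphic, again because $(\gamma,\gamma)>0$. Now apply Corollary \ref{cor:n}.
\end{proof}

\subsection{The relations in $\g(\cD)$}
In this subsection we use the names of the generators of $\gell$ for the following elements of $\g(\cD)$:
\begin{gather*}
x_i^+(n)=u_{S_i(n)},\qquad x_i^-(n)=-u_{\Sigma S_i(-n)},\qquad h_i(0)=h_{\alpha_i},\qquad c=h_\delta,\\
h_i(k)=\sum_{D\in|\cO_{C_i}(k)|}\sgn_i(D)\,u_{\cO_D},\qquad h_i(-k)=-\Sigma h_i(k)\qquad(k>0).
\end{gather*}
The automorphism $\Sigma$ sends $x_i^\pm(n)$ to $-x_i^\mp(-n)$ and $h_i(n)$ to $-h_i(-n)$.

\begin{proposition}\label{prop:relations}
These elements satisfy \eqref{R1}--\eqref{R4}, and $c$ is central.
\end{proposition}

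\begin{proof}
The element $c$ is central because $(\delta,\bQ)=0$. Relations \eqref{R4}, and \eqref{R3} for $i\ne j$, lie in degrees $\gamma$ with $(\gamma,\gamma)>2$. They hold by Lemma \ref{lem:real}.

Consider \eqref{R3} for $i=j$. If $m+n=0$, it is \eqref{eq:sl2}. If $m+n>0$, the only nonzero even $\Ext$ group from $S_i(-n)$ to $S_i(m)$ is $\Hom$. So \eqref{eq:bracket} gives
\begin{equation}\label{eq:h}
[x_i^+(m),x_i^-(n)]=[u_{\Sigma S_i(-n)},u_{S_i(m)}]=\sum_{g\in\PP\Hom(S_i(-n),S_i(m))}u_{\cone g}=h_i(m+n).
\end{equation}
The case $m+n<0$ follows by applying $\Sigma$.

By the symmetry $\Sigma$, it suffices to prove \eqref{R2} with the upper sign. The case $m=0$ is clear, so let $m\ne0$. If $i=j$, write $h_i(m)=[x_i^+(m+n),x_i^-(-n)]$. Then \eqref{R3} and \eqref{R4} give
\[
[h_i(m),x_i^+(n)]=\bigl[[x_i^+(n),x_i^-(-n)],x_i^+(m+n)\bigr]=2x_i^+(m+n).
\]

Now let $i\ne j$. By \eqref{eq:sl2}, $\kappa(x_j^+(s),x_j^-(-s))=1$ for all $s$. So the cyclic module $\g(\cD)_{\alpha_j+s\delta}$ is free with basis $x_j^+(s)$, and \eqref{eq:inv} yields
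\[
[h_i(m),x_j^+(n)]=\kappa(h_i(m),h_j(-m))\,x_j^+(m+n).
\]
We must show that the coefficient is $a_{ij}$. As $\kappa$ is symmetric, we may assume that $m>0$. By \eqref{eq:kappa}, the coefficient is
\[
\sum_{D,D'}\sgn_i(D)\sgn_j(D')\,\nu(\cO_D,\cO_{D'}),
\]
where $D$ and $D'$ are effective divisors of degree $m$ on $C_i$ and $C_j$. If $D$ has disconnected support, then $u_{\cO_D}=0$, and likewise for $D'$. So only the pairs $D=mp$, $D'=mp$ with $p\in C_i\cap C_j$ contribute. For these the product of the two signs is $(-1)^m$.

The two sheaves are then the uniserial modules $\F[z]/(z^m)$ and $\F[w]/(w^m)$. A common nonzero subquotient is killed by both $z$ and $w$, so it is $\cO_p$. The only possible chain therefore consists of the two composition series. Its classes $a_s,b_s\in\Ext^1(\cO_p,\cO_p)=T_pW$ span the tangent lines of $C_i$ and $C_j$. These lines are distinct and the pairing is symplectic, so $\langle a_s,b_s\rangle\ne0$. Lemma \ref{lem:chains} gives $\nu(\cO_D,\cO_{D'})=(-1)^{m-1}$. Each node thus contributes $-1$, and the total is $a_{ij}$.

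Finally, \eqref{R1} follows by applying $\ad h_i(m)$ to $h_j(n)=[x_j^+(0),x_j^-(n)]$ and using \eqref{R2} and \eqref{R3}.
\end{proof}

\subsection{Imaginary root spaces}
Let $\mathfrak G$ be as in Subsection \ref{ss:integral}. Let $\mathfrak C\subset\mathfrak G$ be the $R$-subalgebra generated by all $\mathfrak G_\alpha$ with $(\alpha,\alpha)=2$.

\begin{lemma}\label{lem:imag}
If $\gamma\ne0$ and $(\gamma,\gamma)=0$, there is an $R$-linear surjection $\mathfrak C_\gamma\to R^{l+1}$.
\end{lemma}

\begin{proof}
We prove this for an arbitrary choice of the functors $\rho$ on the categories $\cD^\K$. First let $\gamma=k\delta$ with $k>0$. For each $\K$ and each $i$, choose a closed point $p_i\in C_i^\K$ of degree $k$ which is not a node. This is possible because $q\ge5$ and $C_i$ carries at most four nodes. The sheaves $\cO_{p_i}$ are stable, so their coefficients are linear forms on $\g(\cD^\K)_{k\delta}$ by Corollary \ref{cor:n}. As in \eqref{eq:h},
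\[
[u_{\Sigma S_j(0)},u_{S_j(k)}]=\sum_{D\in|\cO_{C_j}(k)|}\pm u_{\cO_D}.
\]
The coefficient of $\cO_{p_i}$ in this element is $\pm\delta_{ij}$. Taking the product over $\K$ gives the required surjection.

For general $\gamma$ we use two autoequivalences. The first is the tensor product with $\cO(\sigma)$. The second is the relative Fourier--Mukai transform $\Phi$ defined by the triangles
\[
f^*\mathbf Rf_*E\longrightarrow E\longrightarrow\Phi E\longrightarrow\Sigma f^*\mathbf Rf_*E;
\]
see \cite{HLS09}. It is the twist along $f^*$. The sheaf $R^1f_*\cO_W$ is a line bundle whose dual pulls back to $\omega_{W/\PP^1}$, so $f^*$ is a spherical functor and $\Phi$ is an equivalence \cite{Add16}. Both functors and their inverses preserve $\cD^\K$.

The vectors of $\bQ$ of square zero form the lattice $\Z\delta\oplus\Z\delta'$, where $\delta'$ is the class of $\cO_F$. The two functors act on it by
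\[
(\delta,\delta')\mapsto(\delta,\delta'+\delta)\qquad\text{and}\qquad(\delta,\delta')\mapsto(\delta-\delta',\delta').
\]
These maps generate $\mathrm{SL}_2(\Z)$, so some composite sends $\gamma$ to $k\delta$ with $k>0$. By Theorem \ref{thm:Lie}, it identifies $\mathfrak C_\gamma$ with the module $\mathfrak C_{k\delta}$ formed with another choice of $\rho$. This reduces us to the first case.
\end{proof}

\subsection{The realization theorem}
\begin{theorem}\label{thm:main}
Let $\gell$ be of type $A_l^{(1,1)}$ $(l\ge1)$, $D_l^{(1,1)}$ $(l\ge4)$ or $E_l^{(1,1)}$ $(l=6,7,8)$. There is a $\bQ$-graded isomorphism of Lie algebras
\[
\Theta\colon\gell\longrightarrow\LC(\cD)\otimes_\Z\CC,\qquad
x_i^+(n)\mapsto{\bf u}_{S_i(n)},\quad x_i^-(n)\mapsto-{\bf u}_{\Sigma S_i(-n)}.
\]
\end{theorem}

\begin{proof}
Proposition \ref{prop:relations} gives a graded homomorphism $\Theta\colon\gell\to\mathfrak G$. The $x_i^\pm(n)$ generate $\gell$, so the image is $\LC(\cD)\otimes_\Z\CC$. We check injectivity in each degree.

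In degree zero, $\Theta$ sends the basis $h_i(0),c$ to an $R$-basis of $\mathfrak G_0=R\otimes\bQ$. So $\Theta$ is injective there, and the image of any nonzero element has an invertible coordinate.

Let $(\alpha,\alpha)=2$, and let $e_{\pm\alpha}$ span $(\gell)_{\pm\alpha}$. By Lemma \ref{lem:real}, the $R$-module $\mathfrak G_{\pm\alpha}$ has a single generator $g_\pm$. Write $\Theta(e_{\pm\alpha})=t_\pm g_\pm$ with $t_\pm\in R$. Then
\[
t_+t_-[g_+,g_-]=\Theta([e_\alpha,e_{-\alpha}])
\]
has an invertible coordinate. Hence $\Theta(e_\alpha)\ne0$ and $t_\pm$ are units. In particular $\mathfrak G_\alpha=R\,\Theta(e_\alpha)$, and therefore $\mathfrak C=R\,\Theta(\gell)$.

Finally, let $\gamma\ne0$ and $(\gamma,\gamma)=0$. We have just shown that $\Theta((\gell)_\gamma)$ generates $\mathfrak C_\gamma$ over $R$. By Lemma \ref{lem:imag}, this module cannot be generated by fewer than $l+1$ elements. Since $\dim(\gell)_\gamma=l+1$, the map $\Theta$ is injective on $(\gell)_\gamma$. By \eqref{eq:dim}, there are no other degrees to consider.
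\end{proof}

\begin{remark}
With $\rho=0$, the proof of Proposition \ref{prop:relations} gives $(-1)^ma_{ij}$ in place of $a_{ij}$ in \eqref{R2} for $i\ne j$. If the affine diagram is bipartite, we can remove this sign by multiplying $x_i^\pm(n)$ and $h_i(n)$ by $(-1)^n$ for the vertices $i$ of one colour. After this change, Theorem \ref{thm:main} holds without orientations in all types except $A_l^{(1,1)}$ with $l$ even.
\end{remark}

\begin{remark}\label{rem:FLL}
For $D_4^{(1,1)}$ and the three exceptional types, \cite[Theorem B]{FLL} asserts a surjection from $\gell$ onto the integral Peng--Xiao Lie algebra of a category $\mathcal M$, and this map is conjectured there to be injective. That statement needs correction, because the defining relation $[[[e_i,e_n],e_j],e_1]=0$ is not preserved.

To see this in type $D_4^{(1,1)}$, use the notation of that paper. One has $[[u_{S_2},u_{S_6}],u_{S_3}]=-u_M$, where $M$ is the module of length three with top $S_2\oplus S_3$ and socle $S_6$. The algebra has a single relation from $1$ to $6$, so $\Ext^1(S_1,M)$ is the kernel of a surjection $\F^2\to\F$. The projective resolutions given there show that $\Hom_{\mathcal M}(S_1,\Sigma M)=\F$ and $\Hom_{\mathcal M}(M,\Sigma S_1)=0$. The nonsplit extension $M'$ of $S_1$ by $M$ is indecomposable, so $[u_M,u_{S_1}]=u_{M'}$ over every ground field. The class of $M'$ has square $4$.

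Our Lie algebra $\g(\cD)$ is an analogue of the Peng--Xiao construction and not a special case of it. We do not address whether the two infinite series also arise from $2$-periodic categories, and we do not treat the non-simply-laced types.
\end{remark}

\begin{thebibliography}{DPSSV}
\bibitem[Add16]{Add16} N. Addington, \emph{New derived symmetries of some hyperk\"ahler varieties}, Algebr. Geom. 3 (2016); Theorem 1 of arXiv:1112.0487.
\bibitem[Bre11]{Bre11} M. Breuning, \emph{Determinant functors on triangulated categories}, J. K-Theory 8 (2011).
\bibitem[Bri07]{Bri07} T. Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007).
\bibitem[CK08]{CK08} P. Caldero and B. Keller, \emph{From triangulated categories to cluster algebras}, Invent. Math. 172 (2008).
\bibitem[CDZ]{CDZ} X. Chen, M. Ding and H. Zhang, \emph{The cluster multiplication theorem for acyclic quantum cluster algebras}, arXiv:2108.03558.
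\bibitem[DeH]{DeH} S. DeHority, \emph{Elliptic surfaces and toroidal superalgebras}, arXiv:2311.00349.
\bibitem[DPSSV]{DPSSV} D.-E. Diaconescu, M. Porta, F. Sala, O. Schiffmann and E. Vasserot, \emph{Cohomological Hall algebras of one-dimensional sheaves on surfaces and Yangians}, arXiv:2603.03386.
\bibitem[FLL]{FLL} C. Fu, Z. Liang and M. Lu, \emph{GIM and elliptic Lie algebras via Ringel--Hall Lie algebras}, arXiv preprint, August 2026.
\bibitem[FZ]{FZ} C. Fu and H. Zhang, \emph{Acyclic quantum cluster algebras via Hall algebras associated to cluster categories}, arXiv:2609.14388.
\bibitem[GLS07]{GLS07} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Semicanonical bases and preprojective algebras II: a multiplication formula}, Compos. Math. 143 (2007).
\bibitem[GKV95]{GKV95} V. Ginzburg, M. Kapranov and E. Vasserot, \emph{Langlands reciprocity for algebraic surfaces}, Math. Res. Lett. 2 (1995).
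\bibitem[HLS09]{HLS09} D. Hern\'andez Ruip\'erez, A. C. L\'opez Mart\'in and F. Sancho de Salas, \emph{Relative integral functors for singular fibrations and singular partners}, J. Eur. Math. Soc. 11 (2009).
\bibitem[Ike21]{Ike21} A. Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. 244 (2021).
\bibitem[Ill71]{Ill71} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.
\bibitem[Kac90]{Kac90} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem[KPQ]{KPQ} B. Keller, P.-G. Plamondon and F. Qin, \emph{A refined multiplication formula for cluster characters}, arXiv:2301.01059.
\bibitem[KM76]{KM76} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976).
\bibitem[LP05]{LP05} Y. Lin and L. Peng, \emph{Elliptic Lie algebras and tubular algebras}, Adv. Math. 196 (2005).
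\bibitem[Lus91]{Lus91} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).
\bibitem[MRY90]{MRY90} R. V. Moody, S. E. Rao and T. Yokonuma, \emph{Toroidal Lie algebras and vertex representations}, Geom. Dedicata 35 (1990).
\bibitem[Pal12]{Pal12} Y. Palu, \emph{Cluster characters II: a multiplication formula}, Proc. Lond. Math. Soc. 104 (2012).
\bibitem[PX00]{PX00} L. Peng and J. Xiao, \emph{Triangulated categories and Kac--Moody algebras}, Invent. Math. 140 (2000).
\bibitem[Rin90]{Rin90} C. M. Ringel, \emph{Hall polynomials for the representation-finite hereditary algebras}, Adv. Math. 84 (1990).
\bibitem[Sa85]{Sa85} K. Saito, \emph{Extended affine root systems I}, Publ. RIMS 21 (1985).
\bibitem[SY00]{SY00} K. Saito and D. Yoshii, \emph{Extended affine root system IV (simply-laced elliptic Lie algebras)}, Publ. RIMS 36 (2000).
\bibitem[Sch04]{Sch04} O. Schiffmann, \emph{Noncommutative projective curves and quantum loop algebras}, Duke Math. J. 121 (2004).
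\bibitem[Tat75]{Tat75} J. Tate, \emph{Algorithm for determining the type of a singular fiber in an elliptic pencil}, Lecture Notes in Math. 476, Springer, 1975.
\bibitem[To\"e06]{Toe06} B. To\"en, \emph{Derived Hall algebras}, Duke Math. J. 135 (2006).
\bibitem[XX08]{XX08} J. Xiao and F. Xu, \emph{Hall algebras associated to triangulated categories}, Duke Math. J. 143 (2008).
\bibitem[XY]{XY} F. Xu and F. Yang, \emph{Applications of spherical twist functors to Lie algebras associated to root categories of preprojective algebras}, arXiv:2201.07723.
\end{thebibliography}
\end{document}
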